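\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand\nat{\mathbb{N}}
\newcommand\upc{\mathop{\uparrow}\nolimits}
\newcommand\dwc{\mathop{\downarrow}\nolimits}
\newcommand\Idl{\mathit{Idl}}
\newcommand\Dec{\mathit{Dec}}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\renewcommand\setminus{\smallsetminus}

\begin{document}

\title{The Residual Approach to Computing Closed Sets\\
of Sequences over a Well-Quasi-Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Residual Approach to Computing Closed Sets of Sequences}
\institute{}
\maketitle

\begin{abstract}
Filters and ideals of finite sequences over a WQO can be compared,
intersected and complemented by a single recursion on residuals.
This gives a short proof that the sequence extension is an ideally
effective constructor, and that its ideals are the products of atoms.
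\end{abstract}

\section{Introduction}

Well-quasi-orderings (WQOs) allow infinite sets to be described by
finite means: upwards-closed sets are finite unions of filters, and
downwards-closed sets are finite unions of ideals. Such descriptions
are used in the verification of lossy channel systems~\cite{ACBJ}, in
the forward analysis of well-structured systems~\cite{FG}, and in
formal language theory~\cite{GSZ}. All these applications need
algorithms that operate on the descriptions.

Goubault-Larrecq, Halfon, Karandikar, Narayan Kumar and
Schnoebelen~\cite{GHKNS} call a WQO \emph{ideally effective} when its
filters and ideals can be compared, intersected and complemented, and
they show that the usual ways of building WQOs preserve this property.
Their central result concerns finite sequences: if $X$ is ideally
effective then so is $X^*$, uniformly in $X$. Their treatment of
stuttering, conjugacy and multisets rests on it. The proof
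in~\cite[Sect.~4.4]{GHKNS} gives five separate algorithms, each with its
own correctness argument, and introduces a dual of concatenation in
order to complement ideals. Two of the five can be traded for a
brute-force search in the style of Valk and
Jantzen~\cite[Sect.~6.1]{GHKNS}, but one must still treat inclusion of
ideals, intersection of ideals and complementation of filters one by one.

In this paper we prove the same theorem, for the same data structures,
with one recursion and no search. The idea is not to insist that
intermediate results be closed sets. We take an arbitrary Boolean
combination of filters and ideals, read a sequence from the left until
some letter makes the combination shorter, and take closures factor by
factor. Equation~\eqref{eq-main} below expresses this, and replaces all
five algorithms. The only result that we use without proof is Higman's
Lemma.

\paragraph{Outline of this paper.}
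Section~\ref{sec-basics} fixes notation and illustrates the method on
an example. Section~\ref{sec-effective} recalls ideal effectiveness and
shows how to cover a WQO by finitely many \emph{cells}.
Section~\ref{sec-seq} proves the theorem, together with the description
of the ideals of $X^*$ on which its statement depends.

\paragraph{Origins of the results and of the method.}
The ideals of $X^*$ were described by Jullien~\cite{Jullien} for finite
alphabets and by Kabil and Pouzet~\cite{KP} for all WQOs; an algebraic
generalization appears in~\cite{PS}. Algorithms on these ideals are
found in~\cite{ACBJ} for finite alphabets, and in~\cite{FG} for
Noetherian spaces, where filters and complements are left aside.

Our tools are classical. Residuals of expressions are Brzozowski's
derivatives~\cite{Brz}, and Eq.~\eqref{eq-main} is Arden's
rule~\cite{Arden} for an automaton whose only cycles are
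self-loops~\cite{BF}. Over a finite alphabet, it is standard to read
ideals off the paths of such an automaton, see~\cite[Sect.~4.1]{GSZ}.
Splitting an infinite alphabet according to finitely many tests is the
minterm construction for symbolic automata~\cite{DV}. The directedness
argument behind Eq.~\eqref{eq-cell} occurs, for another purpose, in the
last remark of~\cite[Sect.~5.3]{GHKNS}. What we add is the observation
that cells can play the role of letters for both closures at once, so
that these tools apply over every ideally effective WQO.

\section{Well-quasi-orderings, ideals, and a motivating example}
\label{sec-basics}

\subsection{Filters and ideals}

Let $\leq$ be a reflexive and transitive relation on a set $X$. For
$S\subseteq X$, we write $\upc S$ (resp.\ $\dwc S$) for the set of
elements lying above (resp.\ below) some element of $S$, and $\neg S$
for the complement of $S$. We call $S$ \emph{upwards-closed} if
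$S=\upc S$, \emph{downwards-closed} if $S=\dwc S$, and \emph{closed} in
either case. A \emph{filter} is a set $\upc x$ with $x\in X$. An
\emph{ideal} is a non-empty downwards-closed set $I$ that is
\emph{directed}: any two of its elements have a common upper bound in
$I$. The set of ideals is $\Idl(X)$.

Among the equivalent definitions of a \emph{WQO} we use the finite basis
property: every upwards-closed set is a finite union of filters. The
next lemma is classical, and we include its proof for completeness.

\begin{lemma}\label{lem-ideals}
1.\ An ideal included in a finite union of downwards-closed sets is
included in one of them.

\noindent
2.\ In a WQO, every downwards-closed set is a finite union of ideals.
\end{lemma}
\begin{proof}
1.\ Otherwise, pick a point of the ideal outside each set. A common
upper bound of these points in the ideal lies outside the union.

2.\ Every decreasing chain of downwards-closed sets stabilizes, because
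the union of their complements has finitely many generators. If the
claim fails, there is thus a minimal counterexample $D$. It is neither
empty nor an ideal, so it contains some $x,y$ with no common upper
bound in $D$. Then $D=(D\setminus\upc x)\cup(D\setminus\upc y)$ is the
union of two smaller downwards-closed sets, a contradiction.
\qed
\end{proof}

\subsection{Sequences}

Let $X^*$ be the set of finite sequences over $X$, with empty sequence
$\epsilon$. Elements of $X$ are called \emph{letters} and are identified
with sequences of length one. The \emph{embedding} ordering is defined
by $x_1\cdots x_n\leq_* y_1\cdots y_m$ when there are
$p_1<\cdots<p_n$ with $x_i\leq y_{p_i}$ for all $i$. Higman's
Lemma~\cite{Higman} states that $(X^*,\leq_*)$ is a WQO whenever
$(X,\leq)$ is.

We write $\upc_*$ and $\dwc_*$ for the closures in $X^*$. They commute
with unions, and also with concatenation: for all $K,L\subseteq X^*$,
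\begin{equation}\label{eq-concat}
\upc_*(K\cdot L)=(\upc_*K)\cdot(\upc_*L)\:,\qquad
\dwc_*(K\cdot L)=(\dwc_*K)\cdot(\dwc_*L)\:.
\end{equation}
Indeed, a sequence is above (resp.\ below) $uv$ exactly when it splits
into a part above (resp.\ below) $u$ followed by a part above (resp.\
below) $v$.

\subsection{A motivating example}

Take $X=\nat$, and let $F$ be the filter generated by the two-letter
sequence $3\cdot 5$. To test membership in $F$, one reads from the left,
waiting first for a letter $\geq 3$ and then for a letter $\geq 5$. Hence
\begin{align*}
F&=[0,2]^*\cdot[3,\infty)\cdot[0,4]^*\cdot[5,\infty)\cdot\nat^*\:,\\
\neg F&=[0,2]^*\:\cup\:[0,2]^*\cdot[3,\infty)\cdot[0,4]^*\:.
\end{align*}
These are not yet decompositions into filters or ideals. However,
$F=\upc_*F$ and $\neg F=\dwc_*\neg F$, and by Eq.~\eqref{eq-concat} we
may close each factor separately. Going upwards, starred factors
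contribute $\epsilon$ and the others contribute their least element,
which gives back the generator $3\cdot5$. Going downwards, $[3,\infty)$
becomes $\nat\cup\{\epsilon\}$, and $\neg F$ appears as a union of two
ideals.

We used only two properties of the intervals: they have a least element,
and their downward closure is an ideal. We shall see that sets with
these properties are available in every WQO.

\section{Ideally effective WQOs}
\label{sec-effective}

We follow the conventions of~\cite{GHKNS}. A filter is represented by a
generator. A closed set is represented by a \emph{decomposition}, that
is, a finite list of filters or of ideals whose union it is. The list
may be redundant.

\begin{definition}[\cite{GHKNS}]\label{def-eff}
A \emph{presentation} of a WQO $(X,\leq)$ consists of data structures for
$X$ and $\Idl(X)$, of algorithms that
\begin{description}
\item[(OD), (ID)] decide $\leq$ on $X$, and $\subseteq$ on $\Idl(X)$,
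\item[(PI)] compute the ideal $\dwc x$ from $x$,
\item[(CF), (CI)] decompose the complement of a filter, and of an ideal,
\item[(IF), (II)] decompose the intersection of two filters, and of two
ideals,
\end{description}
and of decompositions \textup{(XF)} and \textup{(XI)} of $X$ itself into
filters and into ideals. A WQO with a presentation is \emph{ideally
effective}.
\end{definition}

With a presentation, membership in closed sets is decidable, since
$x\in I$ amounts to $\dwc x\subseteq I$. By distributivity one can
intersect finitely many upwards-closed sets, or finitely many
downwards-closed sets, the empty intersection being given by (XF) or
(XI). By De Morgan's laws one can then complement any closed set.

\subsection{Cells}

A \emph{cell} is a set $C=\upc x\cap I$, given by an ideal $I$ and an
element $x\in I$. It satisfies
\begin{equation}\label{eq-cell}
x\in C\:,\qquad \upc C=\upc x\:,\qquad \dwc C=I\:.
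\end{equation}
Only $I\subseteq\dwc C$ needs an argument: any $y\in I$ has a common
upper bound with $x$ in $I$, and this upper bound is in $C$.

\begin{lemma}[Covering by cells]\label{lem-cells}
Let $K_1,\ldots,K_m$ be closed subsets of a WQO $X$. Then $X$ is a finite
union of cells, each of which is, for every $i$, included in $K_i$ or
disjoint from $K_i$. The cells are computable from the $K_i$'s and a
presentation of $X$.
\end{lemma}
\begin{proof}
The set $X$ is covered by the $2^m$ sets $K'_1\cap\cdots\cap K'_m$ with
$K'_i\in\{K_i,\neg K_i\}$. In each of them, group the upwards-closed
factors into a set $U$ and the remaining ones into a downwards-closed
set $D$. Decomposing $U$ and $D$ turns $U\cap D$ into a finite union of
sets $\upc x\cap I$. Those with $x\in I$ are cells. Those with
$x\notin I$ are empty and are discarded.
\qed
\end{proof}

\section{Sequence extensions of WQOs}
\label{sec-seq}

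Fix a WQO $X$. An \emph{atom} is a subset of $X^*$ of the form $D^*$,
with $D\subseteq X$ downwards-closed, or of the form
$I+\epsilon=I\cup\{\epsilon\}$, with $I\in\Idl(X)$. A \emph{product} is a
concatenation $A_1\cdots A_n$ of atoms, the empty product being
$\{\epsilon\}$. Atoms are non-empty, downwards-closed and directed, and
concatenation preserves these three properties. So products are ideals.
The converse is proved in Sect.~\ref{sec-proof-ideals}.

\begin{theorem}[Ideals of $X^*$ \cite{KP}]\label{thm-ideals}
The ideals of $(X^*,\leq_*)$ are exactly the products.
\end{theorem}

Accordingly, elements of $X^*$ are represented by lists of letters,
ideals of $X^*$ by lists of atoms, and atoms by the representations of
$D$ or $I$.

\begin{theorem}[Ideal effectiveness of $X^*$ \cite{GHKNS}]\label{thm-main}
With these data structures, $(X^*,\leq_*)$ is ideally effective whenever
$(X,\leq)$ is, and a presentation of $X^*$ is computable from a
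presentation of $X$.
\end{theorem}

\subsection{Ideal effectiveness}

A \emph{term} is an expression denoting a filter $\upc_*w$, a product
$A_1\cdots A_n$, or the empty set $\emptyset$. A \emph{formula} $\varphi$
is built from terms with $\cup$, $\cap$ and $\neg$, and denotes a set
$\sem\varphi\subseteq X^*$ that need not be closed. Both theorems follow
from the next statement, whose proof uses neither of them.

\begin{proposition}\label{prop-dec}
For every formula $\varphi$ there is a finite set $\Dec(\varphi)$ of
pairs $(w,P)$, with $w$ a sequence and $P$ a product, such that
\[
\upc_*\sem\varphi=\bigcup_{(w,P)\in\Dec(\varphi)}\upc_*w\:,\qquad
\dwc_*\sem\varphi=\bigcup_{(w,P)\in\Dec(\varphi)}P\:.
\]
This set is computable from $\varphi$ and a presentation of $X$.
\end{proposition}

\begin{proof}[of Theorem~\ref{thm-main}]
Let $F,G$ be filters of $X^*$ and let $P,Q$ be products.
\begin{description}
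\item[(CF), (II):] $\neg F$ and $P\cap Q$ equal their downward closures,
which $\Dec$ decomposes.
\item[(CI), (IF):] $\neg P$ and $F\cap G$ equal their upward closures,
which $\Dec$ decomposes.
\item[(ID):] $P\subseteq Q$ holds exactly when $\Dec(P\cap\neg Q)$ is
empty.
\item[(OD):] there are finitely many candidate embeddings to try.
\item[(PI):] $\dwc_*(x_1\cdots x_n)=(\dwc x_1+\epsilon)\cdots(\dwc
x_n+\epsilon)$.
\item[(XF), (XI):] $X^*$ is the filter $\upc_*\epsilon$, and is also an
atom, represented using (XI) for $X$.
\end{description}
These are fixed algorithms that call the presentation of $X$ as a
subroutine, so the construction is uniform.
\qed
\end{proof}

\subsection{Residuals, and a proof of Proposition~\ref{prop-dec}}

The \emph{residual} of $L\subseteq X^*$ by a letter $x$ is
$x^{-1}L=\{v\mid xv\in L\}$. We define a corresponding operation
$\partial_x$ on terms, where $A$ is an atom and $P$ a product:
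\begin{align*}
\partial_x(\upc_*\epsilon)&=\upc_*\epsilon\:,
&
\partial_x(\upc_*yw)&=
\begin{cases}
\upc_*w&\text{if $x\in\upc y$,}\\
\upc_*yw&\text{otherwise,}
\end{cases}
\\
\partial_x\{\epsilon\}=\partial_x\emptyset&=\emptyset\:,
&
\partial_x(A\cdot P)&=
\begin{cases}
A\cdot P&\text{if $A=D^*$ and $x\in D$,}\\
P&\text{if $A=I+\epsilon$ and $x\in I$,}\\
\partial_xP&\text{otherwise.}
\end{cases}
\end{align*}
For a formula, $\partial_x\varphi$ is obtained by applying $\partial_x$
to each term. The \emph{tests} of $\varphi$ are the finitely many closed
subsets $\upc y$, $D$ and $I$ of $X$ that come from its letters and its
atoms. The \emph{size} of $\varphi$ is the sum of the sizes of its
terms, where $\emptyset$ has size $0$ and a term with $n$ letters or $n$
atoms has size $n+1$.

\begin{lemma}\label{lem-res}
1.\ The formula $\partial_x\varphi$ depends only on which tests of
$\varphi$ contain $x$.

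\noindent
2.\ It is either identical to $\varphi$ or of smaller size.

\noindent
3.\ It denotes $x^{-1}\sem\varphi$.
\end{lemma}
\begin{proof}
Items 1 and 2 are immediate from the definition. Since residuals commute
with Boolean operations, it is enough to check item 3 on terms, and the
three constant cases are clear.

For filters, $yw\leq_*xv$ holds when either $y\leq x$ and $w\leq_*v$, or
$yw\leq_*v$. If $y\leq x$, the first alternative subsumes the second.
Otherwise only the second remains.

For products, $x^{-1}(A\cdot P)=(x^{-1}A)\cdot P\cup x^{-1}P$ because
$\epsilon\in A$. In the three cases of the definition, $x^{-1}A$ is $A$,
$\{\epsilon\}$ and $\emptyset$ respectively. In the first two,
$(x^{-1}A)\cdot P$ contains $P$, which contains $x^{-1}P$ since it is
downwards-closed. In the third, we use induction on the number of atoms.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop-dec}]
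We use induction on the size of $\varphi$, and write $L=\sem\varphi$.
Apply Lemma~\ref{lem-cells} to the tests of $\varphi$, obtaining cells
$C_j=\upc x_j\cap I_j$ that cover $X$. Let
$\varphi_j=\partial_{x_j}\varphi$ and $L_j=\sem{\varphi_j}$. Since
$x_j\in C_j$, Lemma~\ref{lem-res} gives $x^{-1}L=L_j$ for all $x\in C_j$.

Call $j$ \emph{active} if $\varphi_j$ is smaller than $\varphi$, and
\emph{idle} if it is identical to $\varphi$. Let $S$ be the union of the
cells $C_j$ with $j$ idle. We claim that
\begin{equation}\label{eq-main}
L\;=\;S^*\cdot(L\cap\{\epsilon\})\;\cup
\bigcup_{j\text{ active}}S^*\cdot C_j\cdot L_j\:.
\end{equation}
As $x^{-1}L=L$ for $x\in S$, we have $uv\in L\iff v\in L$ for all
$u\in S^*$. Together with $C_j\cdot L_j\subseteq L$, this gives
``$\supseteq$''. For ``$\subseteq$'', write a sequence of $L$ as $uv$,
where $u$ is its longest prefix in $S^*$. Then $v\in L$, and either
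$v=\epsilon$, or $v$ starts with a letter outside $S$. That letter is in
$C_j$ for some active $j$, and so $v\in C_j\cdot L_j$.

We now close the factors of Eq.~\eqref{eq-main}. By Eq.~\eqref{eq-cell},
$\dwc S$ is the union $D$ of the ideals $I_j$ with $j$ idle, and
\[
\upc_*(S^*)=\upc_*\epsilon\:,\quad
\upc_*C_j=\upc_*x_j\:,\quad
\dwc_*(S^*)=D^*\:,\quad
\dwc_*C_j=I_j+\epsilon\:.
\]
For active $j$, the induction hypothesis provides both closures of $L_j$.
By Eq.~\eqref{eq-concat} we may therefore take
\begin{align*}
\Dec(\varphi)={}&\bigl\{(\epsilon,\,D^*)\bigm|\epsilon\in L\bigr\}\\
&\cup\bigl\{\bigl(x_jw,\;D^*\cdot(I_j+\epsilon)\cdot P\bigr)\bigm|
j\text{ active},\ (w,P)\in\Dec(\varphi_j)\bigr\}\:.
\end{align*}
No separate base case is needed, since no $j$ is active when the size is
$0$.

Given a presentation of $X$, this recursion is an algorithm. The cells
are computed by Lemma~\ref{lem-cells}, and the $\varphi_j$'s by
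membership tests in closed subsets of $X$. Finally, $\epsilon\in L$ is
decided by evaluating $\varphi$: the terms that contain $\epsilon$ are
$\upc_*\epsilon$ and the products.
\qed
\end{proof}

\subsection{A proof of Theorem~\ref{thm-ideals}}
\label{sec-proof-ideals}

Let $J$ be an ideal of $X^*$. By Higman's Lemma, $\neg J$ is a finite
union of filters, so $J$ is denoted by a formula. The existence part of
Proposition~\ref{prop-dec}, which holds for every WQO $X$, shows that
$J=\dwc_*J$ is a finite union of products. By Lemma~\ref{lem-ideals},
$J$ is one of these products.
\qed

\section{Concluding remarks}

Theorem~\ref{thm-main} has been reduced to a covering of $X$ by cells and
one equation on residuals. The proof gives slightly more than was asked,
since it computes both closures of every Boolean combination of filters
and ideals.

The same holds in $X$ itself. For instance, if $U\subseteq X$ is
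upwards-closed, Lemma~\ref{lem-cells} applied to $U$ and
Eq.~\eqref{eq-cell} show that $\dwc U$ is the union of the $I_j$'s with
$x_j\in U$. A remark in~\cite[Sect.~4.4]{GHKNS} sets aside a formula of
Kabil and Pouzet for complementing filters, on the ground that $\dwc U$
is not guaranteed to be computable. We see that it always is.

Theorem~\ref{thm-main} asserts no complexity bound, and we claim no gain
in running time. In an implementation, the dedicated procedures
of~\cite{GHKNS} keep their value, notably the inclusion test, which makes
only a linear number of comparisons between closed subsets of $X$.

\end{document}
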